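\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\def\Eqn#1{Eq.~(\ref{#1})}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large\bf Model-independent bound on the $W'$ mass\\[3pt]
from Higgs to diphoton decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that, in the absence of mixing, gauge invariance forces every
charged gauge boson $V$ to couple to the Higgs boson with strength
$g_{hVV}\ge M_Z|g_{ZVV}|$. This holds for any gauge group and any scalar
multiplets, and it is saturated in known models. The diphoton rate
therefore gives a lower bound on the $W'$ mass that depends only on its
electroweak quantum numbers. We extend the inequality to $W$-$W'$,
$Z$-$Z'$ and Higgs mixing at leading order in $v^2/M_{W'}^2$, where the
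optimal correction is fixed by the $hZZ$ coupling. For the left-right
benchmark studied earlier, that coupling alone gives $v_R>730$~GeV when
$g_R\ge g_L$, whatever the scalar potential and the $W$-$W'$ mixing.
\end{abstract}

New charged vector bosons accompany most non-Abelian extensions of the
electroweak (EW) group ${\cal G}_{\rm EW}=SU(2)_L\times U(1)_Y$ of the
Standard Model (SM). They are isospin singlets in the left-right
symmetric model~\cite{lr}, triplets in
$SU(2)_1\times SU(2)_2\times U(1)_Y$ models~\cite{Hsieh}, and doublets in
$SU(3)_L\times U(1)_X$ (3-3-1) models~\cite{Dias}. Collider and flavor
data usually put such a $W'$ in the TeV range. For instance, the LHC
gives $M_{W'}\gtrsim2$~TeV in left-right models even for general
right-handed quark mixing~\cite{Solera}. These limits, like those from EW
fits~\cite{Hsieh}, require a choice of fermion charges, and they change
considerably with the fermion couplings~\cite{Langacker}.

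Bandyopadhyay, Das, Pasechnik and Rathsman~\cite{BDPR} proposed to avoid
this dependence by using the $W'$ loop in $h\to\gamma\gamma$. In a
left-right model with an SM-like Higgs boson they obtained
$v_R>450$~GeV for the right-handed scale, or $M_{W'}\gtrsim170$~GeV for
$g_R=g_L$. Their bound needs the EW vacuum expectation value (VEV) to sit
in the bidoublet, and it disappears when this VEV is moved to an
$SU(2)_R$ singlet. In the model-independent treatment of
Ref.~\cite{Carena} the $hW'W'$ coupling is likewise a free parameter.
Vector loops in gauge extensions are also studied in
Refs.~\cite{LRV,Bunk}, and the effects of scalar mixing and charged
scalars in left-right models in Refs.~\cite{Maiezza,Hong}. Unitarity sum
rules~\cite{GHW} are known to constrain the off-diagonal $hWW'$
coupling~\cite{Abe}. We are not aware of a general lower limit on the
diagonal coupling, which is the one that enters the loop.

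In this paper we derive such a limit. The idea is that the mass of a
$W'$ is given by the anticommutator of its generators, while its coupling
to the $Z$ is given by their commutator, and the first cannot be smaller
than the second. We work with an arbitrary renormalizable gauge theory,
at tree level for the couplings and at one loop for $h\to\gamma\gamma$.
To begin with we adopt the assumptions of Ref.~\cite{BDPR}, stated for a
general gauge group:
\begin{enumerate}[(i)]
\item The $W$ and $Z$ do not mix with the heavy vectors, and each heavy
charged mass eigenstate has definite weak isospin
$T_3$.\footnote{Ref.~\cite{BDPR} lists small $W$-$W'$ mixing among its
assumptions and requires small $Z$-$Z'$ mixing in a footnote.}
\item The VEVs lie in EW singlets and doublets. The Higgs boson $h$
points along the doublet VEV and has SM-like Yukawa couplings.
\item New charged scalars and fermions contribute negligibly to
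$h\to\gamma\gamma$.
\end{enumerate}
We will later remove (i) and the alignment in (ii) for a broad class of
theories, and all three assumptions for the benchmark of
Ref.~\cite{BDPR}.

The mechanism can already be seen in the model of Ref.~\cite{BDPR}. Its
gauge group is $SU(2)_L\times SU(2)_R\times U(1)_X$, broken by a
bidoublet with VEVs $v_{1,2}$ and by doublets $\chi_{L,R}$ with VEVs
$v_{L,R}$. Let $g'$ be the hypercharge coupling, and put
\begin{equation}
v^2=v_1^2+v_2^2+v_L^2,\quad x=\frac{v_1^2+v_2^2}{v^2},\quad
s=\frac{g'}{g_R},\quad c=\frac{g'}{g_X}=\sqrt{1-s^2},\quad
g_Z^2=g_L^2+g'^2 .
\end{equation}
For any charged vector $V$ with
${\mathscr L}\ni g_{hVV}\,h\,V_\mu^*V^\mu$, the strength of the loop is
measured by
\begin{equation}
\lambda_V=\frac{v\,g_{hVV}}{2M_V^2}.
\end{equation}
For $v_2=0$ there is no $W$-$W'$ mixing, and
$M_{W'}^2=g_R^2(xv^2+v_R^2)/4$. An aligned Higgs boson then has
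\begin{equation}
\label{e:lr}
\lambda_{W'}=\frac{g_R^2\,x\,v^2}{4M_{W'}^2},
\end{equation}
as found in Ref.~\cite{BDPR}. It appears that the effect can be switched
off by taking $x\to0$. However, in terms of the SM field $Z_0$ and of
$Z_0'=cW_R^3-sX$, the neutral mass terms are
\begin{equation}
\label{e:neutral}
{\mathscr L}\ni\frac18\left[xv^2\left(g_ZZ_0-g_Rc\,Z_0'\right)^2
+(1-x)v^2\Big(g_ZZ_0+\frac{g_Rs^2}{c}Z_0'\Big)^2
+\frac{g_R^2v_R^2}{c^2}Z_0'^2\right].
\end{equation}
The off-diagonal entry of the mass matrix is $-g_Zg_Rv^2(x-s^2)/(4c)$.
Assumption (i) therefore requires $x=s^2$, and \Eqn{e:lr} becomes
\begin{equation}
\label{e:lrfloor}
\lambda_{W'}=\frac{g'^2v^2}{4M_{W'}^2}=\frac{M_Z^2-M_W^2}{M_{W'}^2}.
\end{equation}
Both $g_R$ and $v_L$ have dropped out.

We now show that no gauge theory can do with less. Collect all scalars
in a real, canonically normalized vector with VEV $\Phi$, and let the
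unit vector $n$ be the direction of $h$. Absorb the gauge couplings into
the generators $T_a$, which act on the scalars as imaginary antisymmetric
matrices. For canonically normalized gauge fields, the bilinear form
$(T_a,T_b)=\delta_{ab}$ is invariant, so that $(X,[Y,Y'])=([X,Y],Y')$.
The mass matrix is ${\cal M}^2(X,Y)=\frac12\Phi^T\{X,Y\}\Phi$. If $z$ is
the generator of the physical $Z$, its eigenvalue equation reads
\begin{equation}
\label{e:eigen}
\tfrac12\,\Phi^T\{z,X\}\Phi=M_Z^2\,(z,X)\qquad
\text{for every generator }X .
\end{equation}
A charged mass eigenstate $V$ has a complex generator $t$ with
$(t,t^\dagger)=1$. We define
\begin{equation}
\label{e:KC}
K=\tfrac12\{t,t^\dagger\},\qquad C=\tfrac12[t,t^\dagger],\qquad
\text{so that}\qquad M_V^2=\Phi^TK\Phi,\qquad g_{hVV}=2n^TK\Phi .
\end{equation}

Suppose only that the $Z$ couples diagonally to $V$, that is,
$[z,t]=g_{ZVV}\,t$. Then $z$ commutes with $K$ and $C$, and invariance
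gives $(z,C)=\frac12([z,t],t^\dagger)=\frac12g_{ZVV}$. Taking $X=C$ in
\Eqn{e:eigen}, we find
\begin{equation}
\label{e:zC}
\Phi^TzC\,\Phi=\tfrac12\,g_{ZVV}M_Z^2 .
\end{equation}
Next let $|z|=\sqrt{z^2}$, a real symmetric matrix, and
$z_\pm=(|z|\pm z)/2\ge0$. Since $K+C=tt^\dagger$ and $K-C=t^\dagger t$,
\begin{equation}
\label{e:op}
|z|K-zC=z_+\,t^\dagger t+z_-\,tt^\dagger\ge0,\qquad
|z|K+zC=z_+\,tt^\dagger+z_-\,t^\dagger t\ge0 .
\end{equation}
Each term is non-negative because it is a product of two commuting
non-negative matrices. The vector $n_Z=|z|\Phi/M_Z$ has unit length, by
\Eqn{e:eigen} with $X=z$. Taking the expectation value of \Eqn{e:op} in
$\Phi$ and using \Eqn{e:zC} gives
\begin{equation}
\label{e:nZ}
2\,n_Z^TK\Phi\ \ge\ M_Z\,|g_{ZVV}| .
\end{equation}
This is exact in the VEVs and holds for any scalar representations.

Under assumption (ii) we have $\Phi=\Phi_0+v\,u$ and $n=u$, where
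$\Phi_0$ is an EW singlet and the unit vector $u$ lies along the neutral
components of the doublets. Under assumption (i), $z$ equals the SM
generator $z_0=g_Z(T_3-Qs_W^2)$, with $s_W^2=1-M_W^2/M_Z^2$. Hence
$z\Phi_0=0$, $|z|u=\frac12g_Zu$ and $M_Z=\frac12g_Zv$, so that $n_Z=n$.
Moreover, a vector of charge $Q$ and isospin $T_3$ couples diagonally,
with $g_{ZVV}=g_Z(T_3-Qs_W^2)$. We arrive at our main result,
\begin{equation}
\label{e:main}
\boxed{\;g_{hVV}\ge M_Z\,|g_{ZVV}|\;}\qquad\text{or}\qquad
\lambda_V\ge\frac{m_V^2}{M_V^2},\qquad
m_V^2\equiv|T_3-Qs_W^2|\,M_Z^2 .
\end{equation}
Because $T_3$ is an integer or a half-integer and $s_W^2<1/4$, every
singly charged vector has $m_V^2\ge M_Z^2-M_W^2$. For a triplet,
\Eqn{e:main} says that the free parameter $c_{W'}$ of Ref.~\cite{Carena},
defined by $M_{W'}^2=m_0^2+c_{W'}M_W^2$, cannot be less than one.

The inequality cannot be improved. For $Q=1$ and $T_3=0$ it is saturated
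by \Eqn{e:lrfloor}. For $T_3=1$, take
$SU(2)_1\times SU(2)_2\times U(1)_Y$ broken to ${\cal G}_{\rm EW}$ by a
bidoublet, and give VEVs $w_{1,2}$ to one doublet of each $SU(2)$. The
mixing vanishes for $g_1w_1=g_2w_2$, and the EW part of $M_{W'}^2$ is then
\begin{equation}
\frac{g_1^4w_1^2+g_2^4w_2^2}{4(g_1^2+g_2^2)}=M_W^2 .
\end{equation}
For $T_3=\pm\frac12$, equality is reached in 3-3-1 models at the
zero-mixing points found by Dias, Montero and Pleitez~\cite{Dias}. Their
Eqs.~(20), (37) and (43) give $(\frac12\mp s_W^2)M_Z^2$ for the EW part of
the squared mass.

We turn to the diphoton decay, taking the new vectors to be colorless and
heavier than $m_h/2$. With assumption (iii), the coupling modifier is
given by the standard one-loop expression~\cite{Shifman,Carena}
\begin{equation}
\label{e:kg}
\kappa_\gamma=1+\sum_V
\frac{Q_V^2\,\lambda_V\,{\cal A}_1(\tau_V)}{{\cal A}_{\rm SM}},\qquad
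{\cal A}_1(\tau)=2+3\tau+3\tau(2-\tau)\arcsin^2\frac1{\sqrt\tau}.
\end{equation}
Here $\tau_V=4M_V^2/m_h^2$, and ${\cal A}_{\rm SM}\simeq8.3-1.8=6.5$ is
the sum of the $W$ and top loops. The function ${\cal A}_1$ decreases
monotonically to $7$ for $\tau\ge1$. By \Eqn{e:main} no term of the sum
is negative, so different vectors cannot cancel. Each of them therefore
obeys
\begin{equation}
\label{e:bound}
M_V\ \ge\ |Q_V|\,m_V\sqrt{\frac{7}{6.5\,(\kappa_\gamma-1)}} .
\end{equation}
The right-hand side contains no parameter of the extended theory other
than $Q_V$ and $T_3$.

\begin{table}[ht]
\centering
\begin{tabular}{clcccc}
\hline
$T_3$ & \Eqn{e:main} saturated in & $m_V$ &
$\kappa_\gamma\le1.105$ & $\kappa_\gamma\le1.02$ & $\kappa_\gamma\le1.01$\\
\hline
$0$ & left-right model & 43.1 & 135 & 315 & 445\\
$+1/2$ & 3-3-1 with right-handed neutrinos & 48.0 & 150 & 350 & 495\\
$-1/2$ & minimal 3-3-1 & 77.6 & 245 & 565 & 800\\
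$+1$ & $SU(2)_1\times SU(2)_2\times U(1)_Y$ & 80.4 & 255 & 585 & 830\\
\hline
\end{tabular}
\caption{\em The scale $m_V$ and the lower bounds on $M_{W'}$ from
\Eqn{e:bound}, in GeV, for a $W'$ of charge $+1$. The bounds are rounded
down and hold in every gauge theory satisfying (i)--(iii).}
\label{t:bounds}
\end{table}

Table~\ref{t:bounds} lists the resulting bounds. The first limit on
$\kappa_\gamma$ is the $2\sigma$ upper end of the average signal strength
$\mu_{\gamma\gamma}\simeq\kappa_\gamma^2=1.10\pm0.06$~\cite{PDG}. The
other two are the future benchmarks of Ref.~\cite{BDPR}. The entries for
$T_3=0$ are lower than the numbers quoted there, which refer to the
single point $x\simeq1$, $g_R=g_L$. The $Z$-$Z'$ mixing does not vanish
at that point, and we will treat it separately.

We now allow for mixing, which cannot be ignored even when the $W'$ is
heavy. In the left-right model, let $\epsilon=v/v_R$ and let $u_R$ be the
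direction of the $\chi_R$ VEV. A quartic coupling between $\chi_R$ and
the EW doublets rotates the Higgs boson to
$n=u\cos\theta-u_R\sin\theta$, with $\theta$ of order $\epsilon$ and of
either sign. At order $\epsilon^2$, \Eqn{e:lr} is replaced by
\begin{equation}
\label{e:blind}
\lambda_{W'}=x\epsilon^2-\theta\epsilon ,
\end{equation}
so the $W'$ loop vanishes at $\theta=x\epsilon$. Such a cancellation,
however, necessarily lowers the $hZZ$ coupling
$\kappa_Z=v\,n^Tz^2\Phi/M_Z^2$.

To make this precise in general, keep $\Phi=\Phi_0+vu$, with $\Phi_0$
breaking the gauge group to that of the SM. Expand in
$\epsilon=v/\|\Phi_0\|$ at fixed gauge couplings, and let $n$ make an
angle $\theta={\cal O}(\epsilon)$ with $u$, in any direction. In place of
(i) we require only that ${\cal M}^2$ has no term linear in $v$. This is
automatic if $\Phi_0$ and $u$ lie in different multiplets. It is also
automatic if all gauge bosons have integer isospin, as in every
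$SU(2)\times SU(2)\times U(1)$ model. We prove in the Appendix that, at
order $\epsilon^2$,
\begin{equation}
\label{e:kZ}
1-\kappa_Z=\zeta^2+\tfrac12\theta^2,\qquad
\zeta\equiv\frac{\|z\Phi_0\|}{M_Z},
\end{equation}
and\footnote{If several states of equal charge are degenerate at $v=0$,
\Eqn{e:robust} holds for their sum, with the right-hand side evaluated in
a basis of definite $T_3$. Only this sum enters the amplitude at this
order.}
\begin{equation}
\label{e:robust}
\boxed{\;\lambda_V\ \ge\ \frac{m_V^2}{M_V^2}
-\frac{v}{F_V}\sqrt{3\,(1-\kappa_Z)}\;}\qquad
\frac1{F_V^2}\equiv\frac{2\|K\Phi_0\|^2+\|C\Phi_0\|^2}{3M_V^4}.
\end{equation}
That heavy vectors and singlet scalars both lower the $hVV$ couplings is
known~\cite{LRV}. The new point is that the same deficit limits how much
of the $W'$ loop they can remove. The $W$-$W'$ mixing does not appear at
all, and \Eqn{e:main} is recovered when $\kappa_Z=1$. The loop itself can
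be extracted from the data, since (iii) implies
$\sum_VQ_V^2\lambda_V{\cal A}_1(\tau_V)\simeq
6.5\kappa_\gamma-8.3\kappa_W+1.8\kappa_t$.

The scale $F_V$ measures the breaking of the extended group. In the
left-right model $\|K\Phi_0\|=\|C\Phi_0\|=g_R^2v_R/4$, so that
$F_{W'}=v_R$. There $m_{W'}^2/M_{W'}^2=s^2\epsilon^2$, and
\Eqn{e:neutral} gives $\zeta=|x-s^2|\,\epsilon$. For $x\le s^2$,
\Eqn{e:blind} reads $\lambda_{W'}=s^2\epsilon^2-\epsilon(\zeta+\theta)$,
which saturates \Eqn{e:robust} at $\theta=2\zeta$. The factor $\sqrt3$ is
thus optimal. If experiment shows that $\lambda_{W'}\le L$ and
$1-\kappa_Z\le D$, then at this order
\begin{equation}
\label{e:vRall}
v_R\ \ge\ \frac{2s^2v}{\sqrt{3D}+\sqrt{3D+4s^2L}}
\end{equation}
for every $v_L$, every $W$-$W'$ mixing and every Higgs mixing. Present
data are too weak to give a useful limit in this worst case. For
$g_R=g_L$, where $s^2=0.30$, future limits $L=0.01$ and $D=0.002$ would
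give $v_R\gtrsim0.7$~TeV.

Much more can be said for the benchmark of Ref.~\cite{BDPR},
$v_L\to0$, because $\zeta$ cannot vanish there. For $v_L=0$ we can work
to all orders in $\epsilon$. In the basis $(W_L^3,W_R^3,X)$ the neutral
mass matrix is $B^TB$, where $B$ has the rows $\frac v2(g_L,-g_R,0)$ and
$\frac{v_R}2(0,g_R,-g_X)$. Applying $B$ to the $Z$ eigenvector gives
$M_Z(\cos\alpha,\sin\alpha)$, an eigenvector of the $2\times2$ matrix
$BB^T$. It follows that
\begin{equation}
\sin^22\alpha=\frac4{4+\Delta^2},\qquad
\Delta=\frac1{c^2}\frac{v_R}{v}
-\Big(1+\frac{g_L^2}{g_R^2}\Big)\frac{v}{v_R}.
\end{equation}
The matrix $z^2$ acts as $M_Z^2\cos^2\alpha/v^2$ on $u$ and as
$M_Z^2\sin^2\alpha/v_R^2$ on $u_R$. For any unit vector $n$, and for
$v_R\ge v$, we therefore have
\begin{equation}
\label{e:exact}
\kappa_Z^2\le\frac{v^2\|z^2\Phi\|^2}{M_Z^4}
=\cos^4\alpha+\frac{v^2}{v_R^2}\sin^4\alpha
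\le1-\frac2{4+\Delta^2}.
\end{equation}
None of (i)--(iii) has been used. In particular, while a shift of the
$\rho$-parameter can be cancelled by $W$-$W'$ mixing, this deficit cannot.

In a fit where the loop-induced couplings float freely, CMS finds
$\kappa_Z=1.06\pm0.06$~\cite{CMS}. We take $|\kappa_Z|\ge0.94$ as the
$2\sigma$ limit.\footnote{As in any use of coupling modifiers, we neglect
the exchange of heavy vectors in Higgs production and decay. The measured
$\kappa_Z$ is normalized to the Fermi constant rather than to $v$. The
Appendix shows that ignoring this difference is conservative when the
left-handed electron and muon doublets have the same gauge couplings.}
Then \Eqn{e:exact} requires $|\Delta|\ge3.63$. On the other hand,
$-1\le\Delta\le3.62$ throughout $v\le v_R\le3v$ when $g_R\ge g_L$ and
$g'^2/g_L^2=0.30$. This whole range is excluded. The charged mass matrix
gives $M_{W'}^2\ge g_R^2(v^2+v_R^2)/4$ and $M_W\le g_Lv/2$ for any mixing,
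so we obtain
\begin{equation}
\label{e:final}
v_R>730~{\rm GeV},\qquad M_{W'}>250~{\rm GeV}\times\frac{g_R}{g_L}
\qquad(g_R\ge g_L,\ v_R\ge v).
\end{equation}
This should be compared with $450$~GeV and $170$~GeV in Ref.~\cite{BDPR}.
Newer data would raise those numbers to about the values in
\Eqn{e:final}, but only for an aligned Higgs boson with decoupled charged
scalars. \Eqn{e:final} holds for every scalar potential. A future limit
$1-\kappa_Z\le0.002$ would raise it to $v_R>3.8$~TeV.

In summary, a $W'$ that does not mix with the SM bosons must draw at
least $|T_3-Qs_W^2|M_Z^2$ of its squared mass from the EW scale. The
diphoton bound of Ref.~\cite{BDPR} thereby extends from one model to all
gauge theories satisfying (i)--(iii), with no reference to the new gauge
coupling or to the fermion couplings. With mixing, the loop can be
reduced only at the price of a deficit in $\kappa_Z$, and \Eqn{e:robust}
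gives the optimal relation at leading order. Two limitations remain.
First, the diphoton bounds need assumption (iii), since additional
charged scalars can always be arranged to cancel the loop. Second, we
have not covered theories in which heavy multiplets of different isospin
mix at first order in $v$. This happens in gauge-Higgs unification, where
the heavy vector loops are known to have the opposite sign~\cite{Maru}.

\section*{Appendix}

We prove Eqs.~(\ref{e:kZ}) and (\ref{e:robust}), in units where
$\|\Phi_0\|=1$ and hence $v=\epsilon$. The absence of a term linear in
$v$ means that
\begin{equation}
\label{e:nolin}
u^T\{X,Y\}\Phi_0=0\qquad\text{for all generators }X,Y .
\end{equation}
This is clear if $u$ and $\Phi_0$ lie in different multiplets. If all
generators have integer isospin, so does $\{X,Y\}\Phi_0$, which is then
orthogonal to $u$. Thus ${\cal M}^2={\cal M}_0^2+v^2{\cal N}$, where
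${\cal M}_0^2(X,Y)=\frac12\Phi_0^T\{X,Y\}\Phi_0$ and
${\cal N}(X,Y)=\frac12u^T\{X,Y\}u$. The kernel of ${\cal M}_0^2$ is the SM
algebra. With $\gamma=g_Z/2$, perturbation theory gives
\begin{equation}
z=z_0+v^2z_1+{\cal O}(\epsilon^4),\qquad
M_Z=\gamma v\,[1+{\cal O}(\epsilon^2)],
\end{equation}
where $z_1$ is the heavy generator that satisfies
${\cal M}_0^2(z_1,X)=-{\cal N}(z_0,X)$ for all heavy $X$.

The generator $z_0$ rotates the plane spanned by $u$ and
$u'=iz_0u/\gamma$. Since $iX$ is antisymmetric,
${\cal N}(z_0,X)=\gamma\,u'^T(iX)u$ is unchanged by this rotation. The
form ${\cal M}_0^2$ is also invariant under $z_0$, and therefore
$[z_0,z_1]=0$. Using $z_0\Phi_0=0$, we get
\begin{equation}
\label{e:orders}
\zeta={\cal O}(\epsilon),\qquad z^2\Phi_0={\cal O}(\epsilon^4),\qquad
z^2u=\gamma^2u+{\cal O}(\epsilon^2).
\end{equation}
Write $n=u\cos\theta+n_\perp\sin\theta$, with $\theta\ge0$ and $n_\perp$ a
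unit vector orthogonal to $u$. \Eqn{e:nolin} implies
$M_Z^2=\|z\Phi_0\|^2+v^2u^Tz^2u$, and so
$v\,u^Tz^2\Phi=(1-\zeta^2)M_Z^2$. By \Eqn{e:orders},
$n_\perp^Tz^2\Phi={\cal O}(\epsilon^3)$. Hence
$\kappa_Z=(1-\zeta^2)\cos\theta+{\cal O}(\epsilon^3)$, which is
\Eqn{e:kZ}.

For a heavy vector, Eqs.~(\ref{e:KC}) and (\ref{e:nolin}) give
\begin{equation}
\label{e:lam}
\lambda_VM_V^2=v\,n^TK\Phi
=v^2u^TKu+v\theta\,n_\perp^TK\Phi_0+{\cal O}(\epsilon^3).
\end{equation}
Both explicit terms are already of order $\epsilon^2$. We may therefore
replace $t$ by its limit at $v=0$, which is why $W$-$W'$ mixing drops
out. This limit is an eigenvector of ${\cal M}_0^2$ with definite $T_3$
and $Q$, so that $[z_0,t]=g_0t$ with $g_0=g_Z(T_3-Qs_W^2)$. In a
degenerate level, the sum of \Eqn{e:lam} over the states of one charge is
a trace, and we can choose a basis with this property.

Applying \Eqn{e:op} to $z_0$ and taking the expectation value in $u$
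gives
\begin{equation}
\gamma\,u^TKu\ge|u^Tz_0Cu| .
\end{equation}
The right-hand side is fixed by \Eqn{e:eigen} with $X=C$, which reads
\begin{equation}
v^2u^Tz_0Cu+{\rm Re}\,[(z\Phi_0)^\dagger C\Phi_0]
=\tfrac12g_0M_Z^2+{\cal O}(\epsilon^4).
\end{equation}
The second term is at most $\zeta M_Z\|C\Phi_0\|$ in magnitude. Dividing
by $\gamma$, we find
$v^2u^TKu\ge m_V^2-v\zeta\|C\Phi_0\|+{\cal O}(\epsilon^4)$. Inserting this
in \Eqn{e:lam} yields
\begin{equation}
\lambda_VM_V^2\ge m_V^2
-v\left(\zeta\|C\Phi_0\|+\theta\|K\Phi_0\|\right)+{\cal O}(\epsilon^3).
\end{equation}
By the Cauchy--Schwarz inequality, the bracket is at most
$(\zeta^2+\frac12\theta^2)^{1/2}(\|C\Phi_0\|^2+2\|K\Phi_0\|^2)^{1/2}$.
Together with \Eqn{e:kZ}, this proves \Eqn{e:robust}.

Finally, experiments normalize $\kappa_Z$ with
$v_F=(\sqrt2G_F)^{-1/2}=246$~GeV. Suppose that muon decay is mediated by
the charged vectors, and let $a$ be the vector of their couplings to the
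left-handed electron and muon doublets. The left-handed amplitude
corresponds to $v_F^{-2}=\frac14a^\dagger({\cal M}^2)^{-1}a$. Other
chirality structures only add to the rate when the final leptons are
massless. If $w$ is the unit vector along the charged $SU(2)_L$ gauge
field, then $w^\dagger a=g_L$ and $w^\dagger{\cal M}^2w=g_L^2v^2/4$. The
inequality
\begin{equation}
|w^\dagger a|^2\le
\big(w^\dagger{\cal M}^2w\big)\,\big(a^\dagger({\cal M}^2)^{-1}a\big)
\end{equation}
gives $v_F\le v$, whatever the other components of $a$. The measured
value $|\kappa_Z|\,v_F/v$ is thus no larger than $|\kappa_Z|$, and an
experimental lower limit on it may be used directly in
Eqs.~(\ref{e:robust}) and (\ref{e:exact}).

\end{document}
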